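# Maximal correlation and mixing in Poisson autoregressions and Hawkes processes with infinite memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider count time series and point processes whose intensity is a Lipschitz function of the whole past, and we ask whether the contraction condition that gives their existence also makes them mixing. We prove that it does when the intensity is linear, when it belongs to a wider excitatory class, and when it is bounded away from zero and infinity. In these cases the maximal correlation between the observations in two arbitrary sets of times tends to zero with the distance between the sets ($\rho^*$-mixing). No moment or decay rate is required of the memory kernel. In particular, every subcritical multivariate linear Hawkes process is strongly mixing. For a general Lipschitz intensity that is bounded below and has a bounded kernel, we obtain strong mixing under a logarithmic moment. Examples show that our polynomial rate for bounded intensities is optimal, that absolute regularity can fail, and that the lower bound on the intensity cannot be dropped.

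## 1 Introduction

Counts of infections, trades or neuronal spikes are often modelled by letting the current intensity depend on past events. This gives Poisson autoregressions in discrete time and Hawkes processes in continuous time. Much of the statistical theory for dependent data assumes a mixing condition, so it matters which of these models are mixing.

For autoregressions of order one, Neumann (2011) proved absolute regularity under a contraction condition. Doukhan, Leucht and Neumann (2022) extended this to non-stationary models. Bradley (2016) proved $\rho^*$-mixing of the INAR(1) process with Poisson innovations. With infinitely many lags, contraction is known to give a stationary, weakly dependent solution (Doukhan and Wintenberger, 2008; Doukhan, Fokianos and Tjøstheim, 2012). Weak dependence does not imply mixing. Truquet (2021) bounds the strong mixing coefficients of some infinite order models by coupling.

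For Hawkes processes, existence under contraction is due to Brémaud and Massoulié (1996). Cheysson and Lang (2022) proved that a linear Hawkes process is strongly mixing if its kernel has a moment of order $1+\delta$. Boly, Cheysson and Nguyen (2023) proved the multivariate version under the same condition. As they point out, nonlinear processes have been treated for special kernels, either compactly supported (Costa *et al.*, 2020) or exponential (Dion, Lemler and Löcherbach, 2021). These results leave open whether contraction alone implies mixing, even in the linear case.

In this article, we consider a point process $N$ with conditional intensity
$$\lambda_t=f_t(N),\tag{1}$$
where $f_t$ is a Lipschitz function of the events before $t$. This covers multivariate Hawkes processes and the count models
$$Y_k\mid Y_{k-1},Y_{k-2},\ldots\ \sim\ \mathrm{Poisson}\big(f(Y_{k-1},Y_{k-2},\ldots)\big).\tag{2}$$
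Stationarity is not assumed, so structural changes are allowed.

Our first contribution is a positive answer for excitatory intensities and for intensities bounded away from zero and infinity. We obtain $\rho^*$-mixing, in which the two sets of times may be interlaced. To our knowledge, this property was not known for Hawkes processes even with an exponential kernel. It is the analogue of a classical fact: a Gaussian sequence with a continuous positive spectral density is $\rho$-mixing (Kolmogorov and Rozanov, 1960).

The second contribution is strong mixing, under a logarithmic moment, for the remaining intensities that are bounded below and have a bounded kernel. We do not prove $\rho^*$-mixing for that class.

Our starting point is the approach of Doukhan and Kengne (2013). The intensity is written as a Lipschitz function of the observations alone. Two trajectories are then read from the same Poisson noise, so that they disagree at rate $|\lambda_t-\lambda'_t|$. This coupling also appears in Brémaud and Massoulié (1996) and Doukhan *et al.* (2012). Its usual bound on the number of disagreements after a gap is finite only if the kernel has a first moment.

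We apply the coupling instead to the coefficients of the martingale representation of a statistic, with two additional steps.

- Disagreements are prevented from reaching the observed set by a change of measure with bounded density, in the spirit of a Doob transform.
- The disagreements created by all sources together are bounded in $L^2$ by cutting two replicas at their first meeting. This borrows from the second moment method for directed polymers and from the tree-graph bounds of Aizenman and Newman (1984).

Peyre (2010) bounds maximal correlations in weakly coupled spin systems by a different method.

Section 2 gives the assumptions and examples. Section 3 states the mixing properties, and Section 4 discusses their sharpness. The proofs are in Section 5.

## 2 Assumptions and examples

### 2.1 Assumptions

We use the following notation.

1. The space $\mathbb X=\mathbb R\times\{1,\dots,d\}$ carries the product $dt$ of Lebesgue and counting measure. For $s,t\in\mathbb X$, the expressions $s<t$, $|t-s|$ and $\operatorname{dist}$ refer to the time coordinates only.
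2. A configuration $x$ is a locally finite subset of $\mathbb X$ with at most one point at each time. It is identified with its counting measure, and $x_{<t}$ is its part before $t$.
3. A kernel is a measurable function $g\ge0$ on $\mathbb X^2$ with $g(s,t)=0$ unless $s<t$. Its $k$-fold composition is $g^{(k)}$, and $g_r(s,t)=g(s,t)\mathbf 1\{|t-s|>r\}$. We write
$$(g*\mu)(t)=\int g(s,t)\,\mu(ds),\qquad (gv)(s)=\int g(s,t)v(t)\,dt.$$
4. We set
$$[g]=\max\Big(\sup_s\int g(s,t)\,dt,\ \sup_t\int g(s,t)\,ds\Big).$$
This norm is submultiplicative, and by Schur's test it dominates the operator norm on $L^2$.

The function $f_t(x)\ge0$ is jointly measurable and depends on $x_{<t}$ only.

**Assumption A.** There are a kernel $h$ and constants $A\ge1$, $a\in(0,1)$ and $b<\infty$ such that $[h^{(k)}]\le Aa^k$ for $k\ge1$, $[h_r]\to0$ as $r\to\infty$, $f_t(\emptyset)\le b$, and
$$|f_t(x)-f_t(x')|\le\int h(s,t)\,|x-x'|(ds).$$

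All conditions on $f_t(x)$ are imposed only where $(h*x)(t)<\infty$. We call $x$ *admissible* if $h*x$ is locally integrable, and we put $\psi=\sum_{k\ge1}h^{(k)}$.

Let $\Pi$ be a unit Poisson measure on $\mathbb X\times\mathbb R_+$. Model (1) is realised by
$$N(dt)=\Pi\big(dt\times[0,f_t(N)]\big).\tag{3}$$
The next fact is standard; see Brémaud and Massoulié (1996).

**Proposition 2.1.** *Under A, equation (3) has a unique solution adapted to $\Pi$ with $\sup_t\mathbb E\lambda_t<\infty$. Likewise, an admissible configuration prescribed up to a time $r$ has a unique continuation that solves (3) after $r$ and has finite mean on bounded sets.*

From now on $N$ is this solution. It is stationary when $f$ is shift invariant. We will combine A with one of the following conditions.

**Assumption D.** There is $c>0$ such that $f_t(x)\ge c$.

**Assumption E** (excitatory intensity). There are measurable weights $0\le w(u,t;x)\le h(u,t)$, depending on $x_{<t}$ only, such that $\int w(u,t;x)\,x(du)\le f_t(x)$ and
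$$0\le f_t(x)-f_t(x')\le\int w(u,t;x)\,(x-x')(du)\qquad\text{whenever }x'\le x.$$

### 2.2 Examples

#### 2.2.1 Poisson autoregression

Consider (2) with $|f(y)-f(y')|\le\sum_j\phi_j|y_j-y_j'|$ and $\sum_j\phi_j<1$. Take $Y_k=N((k-1,k])$ and keep the intensity constant on $(k-1,k]$. Then A holds with the bounded kernel $h(s,t)=\phi_{\lceil t\rceil-\lceil s\rceil}$. Multivariate autoregressions are embedded in the same way.

Models with feedback, $\lambda_k=F(\lambda_{k-1},\ldots;Y_{k-1},\ldots)$, reduce to (2) as in Proposition 2.1 of Doukhan and Kengne (2013). Suppose that $F$ has Lipschitz coefficients $\phi_j'$ in the intensities and $\phi_j''$ in the counts, with $\sum_j(\phi_j'+\phi_j'')<1$. Iterating the recursion gives a function $f$ with coefficients $\phi=\sum_{l\ge0}(\phi')^{*l}*\phi''$, whose sum is less than one.

The linear INGARCH($\infty$) model satisfies E with $w=h$. Next consider the power model
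$$f(y)=\Big(\beta_0+\sum_j\beta_jy_j^\delta\Big)^{1/\delta},\qquad \delta\ge1,\quad \beta_0>0,\quad \sum_j\beta_j^{1/\delta}<1.$$
It satisfies E with weights $\partial_jf$. Indeed, $f$ is convex, $\partial_jf\le\beta_j^{1/\delta}$ and $\sum_jy_j\partial_jf\le f$.

#### 2.2.2 Hawkes processes

Let
$$f_{(r,i)}(x)=\Phi_i\Big(\sum_j\int_{-\infty}^{r-}h_{ij}(r-s)\,x(ds\times\{j\})\Big),$$
where $\Phi_i\ge0$ is $L_i$-Lipschitz. Assumption A holds if the matrix $(L_i\|h_{ij}\|_1)$ has spectral radius less than one. This is the condition of Brémaud and Massoulié.

Suppose also that $h_{ij}\ge0$ and that $\Phi_i$ is nondecreasing, and let $v$ be the argument of $\Phi_i$. Then E holds in each of the following cases.

- The link satisfies $\Phi_i(v)\ge L_iv$; take $w=L_ih_{ij}$. This includes linear links and the softplus link $\log(1+e^{\mu+v})$ with $\mu\ge0$.
- The link is concave; take $w=h_{ij}\,(\Phi_i(v)-\Phi_i(0))/v$, and $w=0$ if $v=0$.

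## 3 Mixing properties

For a Borel set $S\subset\mathbb X$, let $\mathcal F_S$ be the $\sigma$-field generated by $N$ on $S$. Write $\mathcal F_r$ for the past up to time $r$. Following Bradley (2005), define
$$\rho^*(n)=\sup\big\{|\operatorname{Corr}(F,G)|:\ F\in L^2(\mathcal F_S),\ G\in L^2(\mathcal F_T),\ \operatorname{dist}(S,T)>n\big\}.$$
Let $\alpha(n)$ be the supremum of $|\mathbb P(B\cap B')-\mathbb P(B)\mathbb P(B')|$ over all $r$, all $B\in\mathcal F_r$, and all events $B'$ determined by $N$ after time $r+n$. Clearly $\alpha(n+1)\le\rho^*(n)$.

For $\theta\in(0,1)$, put
$$\varepsilon(n)=\sum_{k\ge1}\theta^k\,[h_{n/(2k^2)}].$$
Under A, $\varepsilon(n)\to0$ by dominated convergence.

**Theorem 3.1.** *Assume A and one of the following:*

*(i) Assumption E holds;*

*(ii) $c\le f_t(x)\le\Lambda$ for some $0<c\le\Lambda<\infty$.*

*Then there are $C<\infty$ and $\theta<1$ such that*
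$$\rho^*(4n)\le C\sqrt{\varepsilon(n)}\ \xrightarrow[n\to\infty]{}\ 0.$$
*The constants depend only on $(A,a)$ in case (i), and only on $(A,a,c,\Lambda)$ in case (ii).*

*In case (ii), if $h(s,t)=O\big((1+|t-s|)^{-1-\gamma}\big)$ for some $\gamma>0$, then $\rho^*(n)=O(n^{-\gamma})$.*

**Corollary 3.1.** *Every stationary multivariate linear Hawkes process with spectral radius less than one is $\rho^*$-mixing, and hence strongly mixing. The same holds for every linear INGARCH($\infty$) process with $\sum_j\phi_j<1$.*

The next theorem allows unbounded intensities with both excitation and inhibition.

**Theorem 3.2.** *Assume A and D, with $h$ bounded and $\int_1^\infty[h_r]\,dr/r<\infty$. Then $\alpha(n)\to0$.*

**Remark 3.1.**

1. For model (2), the integral condition reads $\sum_j\phi_j\log j<\infty$. Doukhan and Kengne use the same condition for consistency of the likelihood estimator.
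2. The constants $C$ and $\theta$ in Theorem 3.1 do not depend on $d$. The proof of the bound uses the distance only through the triangle inequality. It therefore holds for any measurable pseudo-metric on $\mathbb X$, for instance a graph distance between components.

**Remark 3.2.** The limit theory for $\rho^*$-mixing sequences needs no mixing rate. In the setting of Theorem 3.1, let $X_k$ be any centred function of the observations in $(k-m,k]$, with $m$ fixed. For $q\ge2$, Theorem 2.1 of Utev and Peligrad (2003) gives
$$\mathbb E\max_{l\le n}\Big|\sum_{k\le l}X_k\Big|^q\le C\Big(\sum_{k\le n}\mathbb E|X_k|^q+\Big(\sum_{k\le n}\mathbb EX_k^2\Big)^{q/2}\Big),$$
whatever the structural changes in $f$. If $(X_k)$ is strictly stationary with finite variance, then by Bradley (1992) it has a continuous spectral density and $n^{-1/2}\sum_{k\le n}X_k$ has a possibly degenerate normal limit.

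## 4 Sharpness of the results

Let $\beta(n)$ be the coefficient of absolute regularity. It is the supremum over $r$ of the total variation distance between the joint law of $N$ up to $r$ and after $r+n$, and the product of the two marginal laws.

**Proposition 4.1.** *There are bivariate Poisson autoregressions satisfying A with each of the following properties.*

1. *The model is stationary, satisfies (ii) with $h=O((1+|t-s|)^{-1-\gamma})$, and has $\liminf_n n^\gamma\rho^*(n)>0$. Here $\gamma>0$ is arbitrary.*
2. *The model is stationary, satisfies (ii), and has $\beta(n)=1$ for all $n$.*
3. *The functions $f$ and $h$ are bounded and $[h_r]=O(r^{-1/3})$, but $\alpha(n)=1/4$ for all $n$.*

The first statement shows that the polynomial rate in Theorem 3.1 is optimal. The second shows that the theorem cannot be obtained by bounding the total variation distance between futures. The third shows that the lower bound $c$ cannot be removed from Theorem 3.1(ii) or from Theorem 3.2.

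## 5 Proofs of the main results

The letter $C$ denotes constants that may change from line to line. We write $\tilde N(dt)=N(dt)-\lambda_t\,dt$. For compensators and Girsanov's theorem we refer to Brémaud (1981).

**Proof of Proposition 2.1.** Let $N^0=\emptyset$ and $N^{k+1}(dt)=\Pi(dt\times[0,f_t(N^k)])$. The mean density $\delta_k$ of $|N^{k+1}-N^k|$ satisfies $\delta_0\le b$ and $\delta_{k+1}\le h*\delta_k$. Hence $\delta_k\le bAa^k$.

By Borel–Cantelli, $N^k$ is eventually constant on bounded sets. Its limit $N$ satisfies $\sup_t\mathbb E|f_t(N)-f_t(N^k)|\to0$, so it solves (3). The mean density $\delta$ of the disagreements between two solutions satisfies $\delta\le h^{(k)}*\delta\to0$, which gives uniqueness.

With a prescribed past $x$, the same argument applies in $L^1$ of a bounded time interval, starting from $\delta_0\le b+h*x$. ∎

We will use two elementary bounds. First, a chain of steps of total length greater than $n$ has, for some $k$, a $k$-th step longer than $n/(2k^2)$. Thus $[(h^{(m)})_n]\le A^2a^{m-1}\sum_{k\le m}[h_{n/(2k^2)}]$. We always take $\theta\ge\sqrt a$, so that
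$$[\psi_n]\le\sum_{m\ge1}a^{-m/2}[(h^{(m)})_n]\le C\varepsilon(n).\tag{4}$$

Second, consider particles such that the one born at $u$ has children with predictable intensity at most $h(u,\cdot)$.

**(F)** *Fix the shape of a finite forest. Count its copies whose roots are given particles present at a stopping time $\sigma$, and whose other vertices are born after $\sigma$ at pairwise distinct times. Given the past at $\sigma$, the mean measure of the positions of these vertices has density at most the product of $h$ over the edges.*

To see this, fix the time order of the births, replace the latest birth by its intensity, and repeat. In particular, the $k$-th generation issued from $u$ has mean density at most $h^{(k)}(u,\cdot)$. A particle therefore has on average at most $[\psi]$ future descendants.

In the next two lemmas, $T\subset\mathbb X$ is a bounded Borel set and $G$ is a bounded measurable function of the restriction of a configuration to $T$. Let $m_r(x)$ be the mean of $G$ for the continuation of $x$ after time $r$. Put
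$$H_t(x)=m_t(x_{<t}+\delta_t)-m_t(x_{<t}),\qquad H_t=H^G_t=H_t(N).$$
Then $H$ is bounded and predictable, and it vanishes after the last time in $T$.

**Lemma 5.1.** *For every admissible $x$ and all times $r<r'$,*
$$m_{r'}(x)-m_r(x)=\int_{r<t\le r'}H_t(x)\,\big(x(dt)-f_t(x)\,dt\big).\tag{5}$$
*Consequently $G(N)-\mathbb EG(N)=\int H\,d\tilde N$, and for two such functions $F$ and $G$,*
$$\operatorname{Cov}(F,G)=\mathbb E\int\lambda_tH^F_tH^G_t\,dt.\tag{6}$$

**Proof.** Suppose that $x$ has no point in $(r,r']$, and put $J(t)=\int_{r<u\le t}f_u(x)\,du$. Conditioning on the first point of the continuation gives
$$m_r(x)=e^{-J(r')}m_{r'}(x)+\int_{r<t\le r'}e^{-J(t)}f_t(x)\,m_t(x_{<t}+\delta_t)\,dt.$$
So $m$ is absolutely continuous between the points of $x$, with the drift stated in (5). At a point $t$ of $x$ it jumps by $H_t(x)$. This proves (5).

Next, $m_r(N)=\mathbb E[G\mid\mathcal F_r]$. This tends to $\mathbb EG$ as $r\to-\infty$, because the remote past of $\Pi$ is trivial. The representation follows, and the martingale isometry gives (6). ∎

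Define
$$\kappa=\min\big(1,\ \mathbf 1_T+\psi\mathbf 1_T\big).$$
By (4), $\kappa(t)\le C\varepsilon(n)$ whenever $\operatorname{dist}(t,T)>n$.

**Lemma 5.2.** *Let $s\notin T$ and let $x$ be admissible. Let $X^0$ and $X^1$ be the continuations of $x_{<s}$ and $x_{<s}+\delta_s$ after $s$, driven by the same $\Pi$. Then*
$$|H_s(x)|\le e^A\sum_{i=0,1}\mathbb E\int_{t>s}\kappa(t)\,\big(f_t(X^i)-f_t(X^{1-i})\big)_+\,|H_t(X^i)|\,dt.\tag{7}$$

**Proof.** Let $D$ be the set of points after $s$ at which the two processes disagree. Its intensity is
$$\Delta_t=|f_t(X^1)-f_t(X^0)|\le h(s,t)+(h*D)(t).$$
Consider the exponential local martingale
$$L_r=\prod_{u\in D,\,u\le r}\big(1-\kappa(u)\big)\ \exp\Big(\int_{s<t\le r}\kappa(t)\Delta_t\,dt\Big).$$
The bound on $\Delta$ gives
$$L_r\le e^{h\kappa(s)}\prod_{u\in D,\,u\le r}\big(1-\kappa(u)\big)e^{h\kappa(u)}.$$
We have $h\kappa\le h\mathbf 1_T+h\psi\mathbf 1_T=\psi\mathbf 1_T$. Hence $h\kappa(u)\le\kappa(u)$ whenever $\kappa(u)<1$. Every factor of the product is therefore at most one, and $L_r\le e^{[h]}\le e^A$.

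Take $r$ later than $s$ and $T$, and let $\mathbb Q=L_r\,\mathbb P$. Since $\kappa=1$ on $T$, we have $D\cap T=\emptyset$ under $\mathbb Q$. As $s\notin T$, it follows that $G(X^0)=G(X^1)$ under $\mathbb Q$.

By Girsanov's theorem, passing to $\mathbb Q$ multiplies the intensity of the disagreements by $1-\kappa$ and leaves that of the common points unchanged. So $X^i$ has $\mathbb Q$-intensity
$$f_t(X^i)-\kappa(t)\big(f_t(X^i)-f_t(X^{1-i})\big)_+.$$
Taking $\mathbb Q$-expectations in (5) gives
$$m_s(X^i)=\mathbb E_{\mathbb Q}G(X^i)+\mathbb E_{\mathbb Q}\int_{t>s}\kappa(t)\big(f_t(X^i)-f_t(X^{1-i})\big)_+H_t(X^i)\,dt.$$
Subtract these identities for $i=1$ and $i=0$, and use $L_r\le e^A$. ∎

Theorem 3.1 reduces to an estimate of the form
$$\mathbb E\int_{\operatorname{dist}(s,T)>2n}\lambda_sH_s^2\,ds\le\delta^2\operatorname{Var}G,\tag{8}$$
valid for all $T$ and $G$ as above. Indeed, if $\operatorname{dist}(S,T)>4n$, then every point is at distance more than $2n$ from $S$ or from $T$. So (6) and the Cauchy–Schwarz inequality give $|\operatorname{Corr}(F,G)|\le2\delta$. Bounded functions of bounded subsets of $T$ are dense in $L^2(\mathcal F_T)$, and likewise for $S$. Therefore (8) implies $\rho^*(4n)\le2\delta$.

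**Proof of Theorem 3.1 in case (i).** By monotonicity, $X^0\le X^1$, so only the term $i=1$ remains in (7).

Given $N$, let each point $t$ of $N$ independently choose the parent $u\in N$ with probability $w(u,t;N)/\lambda_t$, and no parent otherwise. Let $(\mathcal G_r)$ be the filtration that also reveals the parents. In it, $u$ has children at rate $w(u,t;N)\le h(u,t)$. Write $\mathcal C_s^k$ for the $k$-th generation issued from $s$.

Fix a point $s$ of $N$, and construct $N'\le N$ as follows. Delete $s$. Keep a later point $t$ unless its parent has been deleted, in which case delete it with probability
$$\frac{\lambda_t-f_t(N')}{\int w(u,t;N)\,(N-N')(du)}\le1.$$
Deletions then occur at rate $\lambda_t-f_t(N')$. Given $\mathcal G_s$, the pair $(N,N')$ thus has the law of $(X^1,X^0)$. Every deleted point after $s$ descends from $s$. For $s\notin T$, (7) yields
$$|H_s|\le e^A\,\mathbb E\Big[\sum_{k\ge1}\sum_{t\in\mathcal C_s^k}\kappa(t)|H_t|\ \Big|\ \mathcal G_s\Big].$$
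By the Cauchy–Schwarz inequality, $\kappa^2\le\kappa$ and (F),
$$H_s^2\le e^{2A}\Big(\sum_{k\ge1}a^{-k/2}\,h^{(k)}\kappa(s)\Big)\ \mathbb E\Big[\sum_{k\ge1}a^{k/2}\sum_{t\in\mathcal C^k_s}H_t^2\ \Big|\ \mathcal G_s\Big].$$

Let $\operatorname{dist}(s,T)>2n$. Split the integral $h^{(k)}\kappa(s)$ according to whether $|t-s|\le n$, in which case $\kappa(t)\le C\varepsilon(n)$. By (4), the first bracket is at most $C\varepsilon(n)$.

Now sum over these points $s$ of $N$. For each $k$, a point $t$ belongs to $\mathcal C_s^k$ for at most one $s$. Hence the left side of (8) is at most
$$C\varepsilon(n)\,\mathbb E\sum_{t\in N}H_t^2=C\varepsilon(n)\operatorname{Var}G.\qquad∎$$

Without E, one point can be influenced by many ancestors of the same generation. The next three lemmas deal with this. In them we assume A and D, with $h$ bounded. The constants depend only on $A$, $a$, $c$ and $\|h\|_\infty$, and $\|\cdot\|_2$ is the norm of $L^2(dt\,d\mathbb P)$.

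Call a random measure *regular* if it has the form
$$M(dt)=P_t\,N(dt)+Q_t\,dt$$
with $P,Q\ge0$ predictable for $(\mathcal F_r)$. Put $\bar M=\lambda P+Q$ and $\|M\|=\|\bar M\|_2$. For a bounded kernel $g$, let $\langle g\rangle=[g]+(\|g\|_\infty[g]/c)^{1/2}$.

**Lemma 5.3.** *If $M$ is regular, then $\|g*M\|_2\le\langle g\rangle\|M\|$.*

**Proof.** Write $M=\bar M\,dt+P\,d\tilde N$. Schur's test bounds the first part. For the second, the isometry gives
$$\|g*(P\,d\tilde N)\|_2^2\le\|g\|_\infty[g]\ \mathbb E\int\lambda_tP_t^2\,dt,\tag{9}$$
and $\lambda P^2\le\bar M^2/c$. ∎

We now introduce an auxiliary noise $\xi$. It consists of independent uniform marks on the points of $N$, and an independent unit Poisson measure $\Pi'$ on $\mathbb X\times\mathbb R_+$. Let $(\mathcal G_r)$ be the filtration generated by $N$ and $\xi$.

A *cluster* is a genealogical tree of particles $j$, born at points $\tau_j\in\mathbb X$. Its root is born at a stopping time, or never. Each particle has predictable sets $I_j(t)\subset[0,1]$ and $I_j'(t)\subset\mathbb R_+$, of Lebesgue measures $p_j(t)$ and $q_j(t)$. It has a child at $t$ if $t$ is a point of $N$ with mark in $I_j(t)$, or if $\Pi'$ has an atom in $\{t\}\times I_j'(t)$. We require that the sets of distinct particles are disjoint and that
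$$\lambda_tp_j(t)+q_j(t)\le h(\tau_j,t).$$
Thus the particles of one cluster are born at distinct times. A particle together with its descendants is again a cluster.

A *family* consists of clusters $\mathcal C_z$, indexed measurably by a $\sigma$-finite space $(Z,\nu)$, and weights $e_z\ge0$ known at the birth of the root. Different clusters may overlap. Define
$$M_k=\mathbb E\Big[\int e_z\sum_{j\in\mathcal C_z\text{ of generation }k}\delta_{\tau_j}\ \nu(dz)\ \Big|\ N\Big].$$
Integrating out $\xi$ shows that $M_{k+1}$ is regular. Its densities $P$ and $Q$ are the corresponding averages of the $p_j$ and $q_j$ over generation $k$. In particular,
$$\bar M_{k+1}\le h*M_k.\tag{10}$$

**Lemma 5.4.** *There are $C$ and $\theta<1$ such that, for every family whose root measure $M_0$ is regular,*
$$\Big\|\sum_{k\ge0}M_k\Big\|\le C\|M_0\|\qquad\text{and}\qquad\|M_k\|\le C\theta^k\|M_0\|.$$

**Proof.** Assume $\|M_0\|<\infty$. By monotone convergence, we may stop all clusters at a fixed generation. Then $M=\sum_kM_k=P\,N+Q\,dt$ has finite norm, by (10) and Lemma 5.3. Put $V=\mathbb E\int P_t^2\,N(dt)$.

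*Step 1: reduction to $V$.* By (10),
$$\bar M\le\bar M_0+h*\bar M+|h*(P\,d\tilde N)|.$$
Iterate this inequality and use $[h^{(k)}]\le Aa^k$ and (9). This gives
$$\|M\|\le C\big(\|M_0\|+\sqrt V\big).\tag{11}$$

*Step 2: two replicas.* Let $(\mathcal C_z',e_z')$ be the same family, built from the same $N$ and a conditionally independent copy of $\xi$. From now on $(\mathcal G_r)$ includes both noises. Since $P_t=M(\{t\})$ at the points of $N$,
$$V=\iint\mathbb E\big[e_ze'_{z'}\,\#(\mathcal C_z\cap\mathcal C'_{z'}\cap N)\big]\,\nu(dz)\nu(dz').$$
By symmetry, at the cost of a factor 2, we may restrict to the event that the root of $\mathcal C=\mathcal C_z$ is born no later than the root $\sigma$ of $\mathcal C'=\mathcal C'_{z'}$. Put
$$\chi=\sum_{k\ge1}k\,h^{(k)},\qquad \ell(u,s)=\int\psi(u,t)\chi(s,t)\,dt.$$
The function $\ell$ is bounded, since $\|\psi\|_\infty\le\|h\|_\infty(1+[\psi])$. Also $[\ell]\le[\psi][\chi]<\infty$. We claim that
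$$\mathbb E\big[\#(\mathcal C\cap\mathcal C'\cap N)\mid\mathcal G_\sigma\big]\le C\,\mathbf 1\{\sigma\in\mathcal C\cap N\}+C\sum_{u\in\mathcal C,\ u\le\sigma}\ell(u,\sigma).\tag{12}$$

If $\sigma\in\mathcal C\cap N$, bound the left side by the mean size of $\mathcal C'$, which is at most $1+[\psi]$.

Otherwise, let $v$ be the first time after $\sigma$ at which both clusters have a birth. The two auxiliary Poisson measures share no times, so this happens at a point of $N$. The two marks of that point are independent. Common births therefore have intensity
$$\lambda_t\Big(\sum_jp_j(t)\Big)\Big(\sum_jp_j'(t)\Big)\le c^{-1}(h*\mathcal C)(t)\,(h*\mathcal C')(t).$$
Given $\mathcal G_v$, the mean final size of $\mathcal C'$ is at most $2(1+[\psi])\,\#\mathcal C'_{<v}$. Hence the left side of (12) is at most
$$C\int_{t>\sigma}\mathbb E\big[\mathbf 1\{t\le v\}\,(h*\mathcal C)(t)\,(h*\mathcal C')(t)\,\#\mathcal C'_{<t}\ \big|\ \mathcal G_\sigma\big]\,dt.$$

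Expand the product as a sum over one particle of $\mathcal C$ and two particles of $\mathcal C'$, together with their ancestral lines back to time $\sigma$. On $\{t\le v\}$, all births in $(\sigma,t)$ occur at distinct times, so (F) applies.

- The line in $\mathcal C$ starts from some $u\in\mathcal C$ with $u\le\sigma$. With its last factor $h(\cdot,t)$, it contributes at most $\psi(u,t)$.
- If the first particle of $\mathcal C'$ is in generation $k-1$, its line contributes at most $h^{(k)}(\sigma,t)$.
- The line of the second particle of $\mathcal C'$ leaves that line at one of its $k$ vertices. It contributes a factor at most $k(1+[\psi])$.

The integrand is thus at most $C\sum_{u}\psi(u,t)\chi(\sigma,t)$, which proves (12).

*Step 3: conclusion.* Multiply (12) by $e_ze'_{z'}$, integrate, and condition on $N$. The two replicas are conditionally independent. Write $M_0=P^0N+Q^0dt$, and note that $M$ and $M_0$ have atoms only on $N$. We obtain
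$$V\le C\,\mathbb E\int P_tP^0_t\,N(dt)+C\,\mathbb E\int\Big(\int_{u<s}\ell(u,s)\,M(du)\Big)M_0(ds).$$
The first expectation is at most $\|M\|\|M_0\|/c$. In the second, the inner integral is predictable, so $M_0(ds)$ may be replaced by $\bar M_0(s)\,ds$. Lemma 5.3 then bounds it by $C\|M\|\|M_0\|$.

Thus $V\le C\|M\|\|M_0\|$. Since $\|M\|<\infty$, inequality (11) gives $\|M\|\le C_0\|M_0\|$, where $C_0>1$ does not depend on the family.

Finally, apply this to the family of clusters issued from the particles of generation $k$. Its root measure is $M_k$. As all $\bar M_l$ are nonnegative,
$$R_k:=\sum_{l\ge k}\|M_l\|^2\le\Big\|\sum_{l\ge k}M_l\Big\|^2\le C_0^2\|M_k\|^2=C_0^2(R_k-R_{k+1}).$$
So $R_{k+1}\le(1-C_0^{-2})R_k$, which gives the geometric bound. ∎

Take $\theta\ge\sqrt a$ as in Lemma 5.4, and put $\varepsilon'(n)=\sum_{k\ge1}\theta^k\langle h_{n/(2k^2)}\rangle$. Then $\varepsilon\le\varepsilon'\le C\sqrt\varepsilon$, by the Cauchy–Schwarz inequality.

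**Lemma 5.5.** *For $T$ and $G$ as in Lemma 5.1,*
$$\mathbb E\int_{\operatorname{dist}(s,T)>2n}H_s^2\,ds\le C\,\varepsilon'(n)^2\operatorname{Var}G.$$

**Proof.** *Step 1: distant particles.* Consider a family with regular root measure. Call a birth of generation $k$ *long* if it occurs at distance more than $n/(2k^2)$ from its parent. The averaged measure of these births is regular. By Lemmas 5.3 and 5.4, its norm is at most
$$\|h_{n/(2k^2)}*M_{k-1}\|_2\le C\theta^k\langle h_{n/(2k^2)}\rangle\|M_0\|.$$
A particle at distance more than $n$ from its root is a long birth or descends from one. Apply Lemma 5.4 to the clusters issued from the long births, and sum over $k$. The averaged measure $M^{\rm far}$ of the distant particles satisfies
$$\|M^{\rm far}\|\le C\varepsilon'(n)\|M_0\|.\tag{13}$$

*Step 2: the disagreements form clusters.* Given $s$, construct $N'$ as follows. It equals $N$ before $s$, and it contains $s$ exactly when $N$ does not. After $s$, with $\lambda'=f(N')$, delete a point $t$ of $N$ with probability $(\lambda_t-\lambda_t')_+/\lambda_t$, and add points at rate $(\lambda_t'-\lambda_t)_+$.

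Share these rates among the earlier disagreements $u$ in proportion to $h(u,t)$. By A, the disagreements then form a cluster rooted at $s$, with total birth rate $|\lambda_t-\lambda'_t|$. Given $\mathcal G_s$, the pair $(N,N')$ has the law of $(X^0,X^1)$ if $s$ is deterministic. It has the law of $(X^1,X^0)$ if $s$ is a point of $N$.

*Step 3: two families.* Fix a bounded set $B$, and put
$$e_s=|H_s|\,\mathbf 1\{s\in B,\ \operatorname{dist}(s,T)>2n\}.$$
The first family is indexed by $s\in B$ with the measure $ds$, and has weights $e_s$. The second is indexed by the successive points $s$ of $N$ in $B$, and has weights $e_s/\lambda_s$. Their root measures are $e_s\,ds$ and $(e_s/\lambda_s)N(ds)$. Both have norm $\|e\|_2$. Let $M^0$ and $M^1$ be the sums over all generations in the two families.

Multiply (7), with $x=N$, by $e_s$ and integrate. In the term $i=1$ the integrand is predictable, so we may replace $ds$ by $N(ds)/\lambda_s$. This gives
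$$\|e\|_2^2\le e^A\sum_{i=0,1}\mathbb E\int\kappa(t)\,|H_t|\,\bar M^i_t\,dt.$$
A particle within distance $n$ of its root is at distance more than $n$ from $T$, and there $\kappa\le C\varepsilon(n)$. For the other particles, use $\kappa\le1$ and (13). Lemma 5.4 and the Cauchy–Schwarz inequality give
$$\|e\|_2^2\le C\varepsilon'(n)\,\|e\|_2\,\|H\|_2.$$
By (6) and D, $\|H\|_2^2\le\operatorname{Var}G/c$. Let $B$ increase to $\mathbb X$. ∎

**Proof of Theorem 3.1 in case (ii).** Since $0\le f\le\Lambda$, the Lipschitz condition still holds with $\min(h,\Lambda)$ in place of $h$. So we may assume $h\le\Lambda$. Lemma 5.5 and $\lambda\le\Lambda$ give (8) with $\delta=C\varepsilon'(n)\le C\sqrt{\varepsilon(n)}$.

If $h=O((1+|t-s|)^{-1-\gamma})$, then $\langle h_r\rangle=O((1+r)^{-\gamma})$. Hence $\varepsilon'(n)=O(n^{-\gamma})$. ∎

Corollary 3.1 follows from case (i) and Section 2.2.

**Proof of Theorem 3.2.** We first show that $\sup_t\mathbb Ee^{\delta\lambda_t}<\infty$ for some $\delta>0$. Fix $t$ and put
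$$v=\delta\sum_{k\ge0}a^{-k/2}h^{(k+1)}(\cdot,t).$$
Then $\sup v\le C\delta$, $\int v\le C\delta$, and $v-a^{-1/2}hv=\delta h(\cdot,t)$. For $\delta$ small enough, uniformly in $t$, we have $e^v-1\le a^{-1/2}v$. Since $\lambda\le b+h*N$,
$$\int v\,dN-\int(e^{v}-1)\lambda\,ds\ \ge\ \delta\,(h*N)(t)-a^{-1/2}b\int v.$$
The exponential of the left side has mean at most one, by the exponential supermartingale inequality. This proves the claim.

All our bounds are uniform under time shifts. We may therefore take $G$ to be the indicator of an event determined by a bounded set $T$ of positive times. Then $|H|\le1$. By Lemma 5.1, for $B\in\mathcal F_{-n}$,
$$\operatorname{Cov}(\mathbf 1_B,G)^2\le\operatorname{Var}\big(\mathbb E[G\mid\mathcal F_{-n}]\big)=\mathbb E\int_{s\le-n}\lambda_sH_s^2\,ds.$$

Let $n\ge2$ and $n_j=n^{2^j}$. On the time interval $(-n_{j+1},-n_j]$, separate the cases $\lambda_s\le K\log n_j$ and $\lambda_s>K\log n_j$. By Lemma 5.5, the first case contributes at most $CK\log(n_j)\,\varepsilon(n_j/3)$. The interval has length at most $n_j^2$. For $K$ large enough, the exponential moment therefore bounds the second contribution by $C/n_j$.

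As $\varepsilon$ is nonincreasing,
$$\log(n_j)\,\varepsilon(n_j/3)\le2\int_{\sqrt{n_j}/3}^{n_j/3}\varepsilon(r)\frac{dr}r,$$
and these intervals of integration do not overlap. Summing over $j\ge0$ gives
$$\alpha(n)^2\le C\int_{\sqrt n/3}^\infty\varepsilon(r)\frac{dr}r+\frac Cn.$$
The right side tends to zero, because
$$\int_1^\infty\varepsilon(r)\frac{dr}r\le\sum_{k\ge1}\theta^k\Big(A\log(2k^2)+\int_1^\infty[h_r]\frac{dr}r\Big)<\infty.\qquad∎$$

**Proof of Proposition 4.1.** Let the first component $(Y^1_k)$ be i.i.d. Poisson$(\log2)$. Then $\eta_k=2\cdot\mathbf 1\{Y_k^1\ge1\}-1$ are independent symmetric signs. The intensity of $Y^2$ will depend on $\eta$ only, so that $h^{(2)}=0$.

For the first two statements, take
$$\lambda_k^2=2+\sum_{j\ge1}\phi_j\eta_{k-j},\qquad \phi_j\ge0,\quad\sum_j\phi_j\le1.$$
Then A and (ii) hold.

1. Let $\phi_j$ be proportional to $j^{-1-\gamma}$. Put $F=\sum_{-n<k\le0}\eta_k$ and $G=\sum_{2n<k\le3n}Y_k^2$. Then $\operatorname{Var}F=n$, $\operatorname{Var}G\le3n$ and $\operatorname{Cov}(F,G)\ge n^2\phi_{4n}$. Hence $\rho^*(n)\ge n\phi_{4n}/\sqrt3$.

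2. Let $\phi_{8^m}=2^{-m}$ for $m\ge1$, and $\phi_j=0$ otherwise. With $J=8^m$, put
$$W=\sum_{-J/2<k\le0}\eta_k\,(Y^2_{k+J}-2).$$
This is a function of the process up to time $0$ and after time $J/2$. Under the product of the two marginal laws, $\mathbb EW^2\le3J/2$. Under the joint law, $\operatorname{Var}(W\mid\eta)\le3J/2$ and
$$\mathbb E[W\mid\eta]=2^{-m}J/2+\sum_{j\ne J}\phi_j\sum_k\eta_k\eta_{k+J-j}.$$
Each inner sum has $L^2$ norm $\sqrt{J/2}$. So $W=2^{-m}J/2+O_P(\sqrt J)$. Since $2^{-m}\sqrt J\to\infty$, the event $\{W>2^{-m}J/4\}$ has probability tending to one under the joint law and to zero under the product law. As $\beta$ is nonincreasing, $\beta(n)=1$ for all $n$.

3. Put $Z_m=\sum_{8^m<l\le2\cdot8^m}\eta_l$. Take $\lambda_k^2=16^{-m}(Z_m)_+$ for $3\cdot8^m<k\le4\cdot8^m$ and $m\ge1$, and $\lambda_k^2=0$ otherwise. The kernel equals $2\cdot16^{-m}$ on the $m$-th pair of blocks, so $[h_r]=O(r^{-1/3})$.

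   Given $\eta$, the total count of $Y^2$ over the $m$-th block is Poisson with mean $2^{m/2}(8^{-m/2}Z_m)_+$. By the central limit theorem, $\mathbb P(Z_m>0)\to1/2$, and the event that this count is positive differs from $\{Z_m>0\}$ with probability tending to zero. The two events are separated by a time $8^m$. Hence $\alpha(n)=1/4$ for all $n$. ∎
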